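\documentclass{elsart}

\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ga}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{frontmatter}

\title{List Decoding of Reed-Solomon Codes \\ up to Capacity in Characteristic $n^{\delta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reed-Solomon codes are known to be list decodable up to capacity when the characteristic exceeds the dimension, and this is known to fail in fixed characteristic. We prove that for codes of length $n$, characteristic at least $n^{\delta}$ suffices, for every fixed $\delta>0$ and every choice of evaluation points. The list has size polynomial in $n$, and is computed deterministically in time polynomial in the field size. This settles the case of extension fields of bounded degree, which was open already for quadratic extensions. The result also holds for list recovery. For list recovery of full-length codes, the condition on the characteristic is necessary as well.
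\end{abstract}

\end{frontmatter}

\section{Introduction}

By interpolating an algebraic equation satisfied by all messages near the received word, \citet{sudan1997} and \citet{guruswami1999} brought the decoding radius of Reed-Solomon codes of rate $R$ to $1-\sqrt R$. \citet{lee2008} carried out the interpolation step by means of leading terms in a module over $\F[x]$. The radius stood until \citet{bcpzz2026} replaced the algebraic equation by a differential equation, and thereby reached the capacity $1-R$ over sufficiently large prime fields. \citet{jeronimo2026} and \citet{hks2026} covered all prime fields, with a list size polynomial in the length $n$. Jeronimo's bound extends to fields whose characteristic $p$ is large and exceeds the dimension $k$.

Some hypothesis on $p$ is needed. \citet{agg2026} and \citet{zhu2026} found lists of size $n^{\Omega(\log n)}$ at a constant distance from capacity when $p$ is fixed. \citet{zhu2026} asks what happens between these extremes, in particular over $\F_{p^r}$ with $r\ge2$ fixed and $p$ growing, and singles out the case $r=2$. The difficulty lies in the root-finding step. The method of \citet{kopparty2015} determines the Taylor coefficients of a solution one at a time, but in characteristic $p$ a differential equation leaves a few coefficients free in every block of $p$. Over $\F_q$ this gives $q^{O(k/p)}$ candidates, which for a full-length code over $\F_{p^2}$ is exponential in $\sqrt n\log n$.

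In this paper, we show that every Reed-Solomon code with $n\le p^r$, where $r$ is any constant, is list decodable and list recoverable up to capacity. Our strategy is to interpolate again on the solutions of the equations already found. We first arrange that the differential equation is singular, in a suitable way, at most points of agreement. At such a point each coefficient that was left free obeys a congruence in terms of earlier ones. We turn these congruences into new equations involving Hasse derivatives of order about $p$, then $p^2$, and so on, until only a bounded number of free coefficients remain. The later interpolations take place in rings with many generators and unknown relations. The main technical point is that a count of leading monomials works in any such ring, at a scale where its Hilbert function grows slowly.

The use of unknown derivatives as weighted variables, tied together by the backward Taylor formula, is due to \citet{bcpzz2026}. The harmonic sum behind it also appears in the theory of jet differentials of \citet{green1980} and \citet{demailly2011}. Choosing a scale of slow growth by the pigeonhole principle is familiar from \citet{gromov1981}. Our final count is in the spirit of the geometric bound of \citet{jeronimo2026}.

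Section 2 states the theorem and collects facts on Hasse derivatives. Sections 3 and 4 develop a general interpolation algorithm. Sections 5 and 6 apply it to obtain the first equation and the later ones. The decoding algorithm is given in Section 7 and analyzed in Section 8. Section 9 treats full-length codes.

\section{List Decoding of Reed-Solomon Codes}

Let $\F$ be a field of characteristic $p>0$, and let $K=\F(x)$. Fix $n\ge2$ distinct elements of $\F$, called evaluation points. The Reed-Solomon code of dimension $k$ consists of the evaluations at these points of the polynomials of degree less than $k$. Suppose that a set $L_\ga\subset\F$ with at most $\ell$ elements is given for each evaluation point $\ga$. For $0<\eps<1$, let
\[
	\cL=\set{f\in\F[x]\mid \deg f<k,\ f(\ga)\in L_\ga\text{ for at least $k+\eps n$ points $\ga$}}.
\]
Finding $\cL$ is called list recovery. For $\ell=1$ it is list decoding from a fraction $1-k/n-\eps$ of errors.

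\begin{thm}\label{main}
For all $\eps$, $\ell$ and $r$ there is a constant $C$ with the following property. If $n\le p^r$, then $|\cL|\le n^C$. If moreover $\F=\F_q$, then $\cL$ can be computed deterministically in time $q^C$.
\end{thm}

The hypothesis holds for every Reed-Solomon code over $\F_{p^r}$. From now on $\eps$ and the positive integers $\ell,r$ are fixed, and all constants may depend on them. For bounded $n$, the theorem follows by interpolating through all choices of $k$ points and values. So we assume that $n$, and hence $p\ge n^{1/r}$, is sufficiently large.

The Hasse derivatives of $f\in K$ are defined by $f(x+T)=\sum_N(D_Nf)T^N$. Let $\ord_\ga$ denote the order of vanishing at $\ga$. If $f$ has no pole at $\ga$, then neither have its derivatives, and putting $T=\ga-x$ gives the backward Taylor formula
\begin{equation}\label{taylor}
	\ord_\ga\Bigl(\sum_{l=0}^u(\ga-x)^{l-u}D_lf-(\ga-x)^{-u}f(\ga)\Bigr)\ge1\qquad(u\ge0).
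\end{equation}
For $G\in\F[x][Y_0,Y_1,\dots]$, let $G(f)$ be the result of substituting $D_Nf$ for each $Y_N$. Define $D_jG$ as the coefficient of $T^j$ in the image of $G$ under
\begin{equation}\label{shift}
	x\mapsto x+T,\qquad Y_N\mapsto\sum_{i\ge0}\binom{N+i}{i}Y_{N+i}T^i.
\end{equation}
Then $(D_jG)(f)=D_j(G(f))$, and $D_j$ does not increase degrees.

Given a power $P\ge1$ of $p$, called the \emph{modulus}, the \emph{level} of $Y_N$ is $\lfloor N/P\rfloor$. Up to terms of lower level, $D_P$ behaves like a derivation.

\begin{prop}\label{prolong}
Suppose that the variables of $G$ have level at most $a$. For $j\ge1$,
\[
	D_{Pj}G=\binom{a+j}{j}\sum_{N<P}\frac{\partial G}{\partial Y_{Pa+N}}\,Y_{P(a+j)+N}+G_j^*,
\]
where the levels $l_1,l_2,\dots$ of the factors of any monomial of $G_j^*$ are less than $a+j$ and satisfy $\sum_\nu\max(l_\nu-a,0)\le j$.
\end{prop}

\begin{pf}
By \eqref{shift}, a monomial with factors $Y_{N_\nu}$ gives terms with factors $\binom{N_\nu+i_\nu}{i_\nu}Y_{N_\nu+i_\nu}$, where $\sum i_\nu\le Pj$. By Lucas's theorem, such a term vanishes unless each addition $N_\nu+i_\nu$ has no carry in base $p$. In that case the level of the $\nu$th factor rises by $\lfloor i_\nu/P\rfloor$, and these rises add up to at most $j$. Level $a+j$ is reached only when a factor of level $a$ receives $i_\nu=Pj$. The binomial coefficient is then $\binom{a+j}{j}$ modulo $p$.
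\end{pf}

We also need the usual passage from a zero to a simple zero.

\begin{prop}\label{simple}
Let $G\in K[t_1,\dots,t_h,\xi_1,\dots,\xi_D]$ have degree less than $p$ in $\xi$. Suppose that $G$ vanishes at $(\tau,\zeta)\in K^{h+D}$, but $G(\tau,\xi)\ne0$ in $K[\xi]$. Then for some $i$, taking the coefficient of a monomial in $\xi_{i+1},\dots,\xi_D$ and differentiating it some number of times in $\xi_i$ gives a polynomial $G'$ with $G'=0$ and $\partial G'/\partial\xi_i\ne0$ at $(\tau,\zeta)$.
\end{prop}

\begin{pf}
Substitute $\zeta_1,\zeta_2,\dots$ into $G(\tau,\xi)$ in turn, and let $\zeta_i$ be the substitution that makes it zero. Just before this step, some coefficient is a nonzero polynomial in $\xi_i$ with root $\zeta_i$. The multiplicity of this root is less than $p$, so it is a simple root of a derivative.
\end{pf}

\section{Counting Leading Monomials}

Let $A=K[t_1,\dots,t_h]$, and let $\xi_1,\dots,\xi_D$ be variables with positive integer weights $w_1,\dots,w_D$. The monomial $\xi^\mu$ has degree $|\mu|=\sum\mu_i$ and weight $w\cdot\mu$. Let $\cB$ be a finite family of elements of $A[\xi]$, each with an integer cost $\omega(\gamma)\ge1$, such that
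\begin{equation}\label{cost}
	w\cdot\mu+|\mu|\le\omega(\gamma)\quad\text{whenever $\xi^\mu$ occurs in $\gamma\in\cB$.}
\end{equation}
A \emph{product} is an expression $\xi^\mu\gamma_1\cdots\gamma_u$ with $\gamma_j\in\cB$. Its \emph{length} is $|\mu|$, its \emph{load} is $u$, and its \emph{cost} is $w\cdot\mu+\sum\omega(\gamma_j)$. If the cost is at most $W$ and $\xi^\nu$ occurs in the product, then by \eqref{cost} the number $s=W-w\cdot\nu$ satisfies
\begin{equation}\label{slack}
	s\ge u,\qquad |\mu|\le|\nu|\le|\mu|+s.
\end{equation}

Let $I$ be a $K$-subspace of $A$ with $1\notin I$. Let $R_W$ be the $K$-span of the images, in the $K[\xi]$-module $(A/I)[\xi]$, of the products of cost at most $W$. Order the monomials $\xi^\mu$ by weight, breaking ties lexicographically. For $s\ge0$, let $g(\mu,s)$ be the dimension of the space of those $a\in A/I$ for which $R_{w\cdot\mu+s}$ contains an element $a\xi^\mu+(\text{smaller monomials})$. Then
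\[
	\dim R_W=\sum_{w\cdot\mu+s=W}g(\mu,s).
\]
We have $g\ge1$. Since $R_W\subset R_{W+1}$ and $\xi_iR_W\subset R_{W+w_i}$, the function $g$ is nondecreasing in $s$ and in each $\mu_i$.

For $\sigma>0$, choose $(\mu,s)$ at random with probability proportional to $e^{-(w\cdot\mu+s)/\sigma}$, and let $\Phi(\sigma)$ be the expectation of $g$. It is finite because $g$ has polynomial growth. Fix $0<\eta\le1/2$, and put
\[
	H=\sum_{i=1}^D\frac1{w_i},\qquad m=\sigma H.
\]
Call a product \emph{typical} if its load is at most $\eta m$ and its length lies between $(1-2\eta)m$ and $(1+\eta)m$. Let $U_W\subset R_W$ be spanned by the typical products of cost at most $W$. Let $V_W$ consist of the elements of $R_W$ all of whose monomials have weight less than $W-\eta m$.

\begin{prop}\label{count}
Suppose that $10\Delta e^{-\eta^2H/4}<\eta$. There is $\sigma_0$, depending only on $\eta$ and $w$, such that if $\sigma\ge\sigma_0$ and $\Phi(2\sigma)\le\Delta\Phi(\sigma)$, then some $W\le2(D+1+H)\sigma$ satisfies $U_W\ne0$ and $\dim V_W\le2\eta\dim U_W$.
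\end{prop}

\begin{pf}
Write $\mu_0=s$ and $w_0=1$. The $\mu_i$ are independent geometric variables with ratios $e^{-w_i/\sigma}$. For real $\lambda_i\le w_i/2$, we have
\begin{equation}\label{tilt}
	\mathbb{E}\Bigl[g\cdot\exp\Bigl(\sum_{i=0}^D\frac{\lambda_i\mu_i}{\sigma}\Bigr)\Bigr]
	\le\Phi(2\sigma)\prod_{i=0}^D\frac{1-e^{-w_i/\sigma}}{1-e^{-(w_i-\lambda_i)/\sigma}}.
\end{equation}
Indeed, the left side is the displayed product times the expectation of $g$ for the ratios $e^{-(w_i-\lambda_i)/\sigma}$. These ratios are at most $e^{-w_i/(2\sigma)}$, and $g$ is nondecreasing. As $\sigma\to\infty$, the product tends to $\prod(1-\lambda_i/w_i)^{-1}$. Choose $\sigma_0\ge1/(\eta H)$ so that for $\sigma\ge\sigma_0$ the product is at most twice its limit in each of the four cases below.

Call $(\mu,s)$ \emph{exceptional} if it satisfies one of
\[
	s>\eta m,\quad |\mu|>(1+\eta)m,\quad |\mu|<(1-\eta)m,\quad w\cdot\mu+s>2(D+1+H)\sigma.
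\]
We bound the contribution of each event to the expectation of $g$ by \eqref{tilt}. For the first, take $\lambda_0=1/2$ and the other $\lambda_i$ zero, which gives $4e^{-\eta H/2}\Phi(2\sigma)$. For the second and third, take $\lambda_0=0$ and $\lambda_i=\lambda=\pm\eta/2$ for $i\ge1$. The limit is at most $e^{(\lambda+\lambda^2)H}$, so each contributes at most $2e^{-\eta^2H/4}\Phi(2\sigma)$. For the fourth, take $\lambda_i=w_i/2$, which gives $2e^{-H}\Phi(2\sigma)$. The total is at most $10e^{-\eta^2H/4}\Phi(2\sigma)<\eta\Phi(\sigma)$.

The probability of $(\mu,s)$ depends only on $W=w\cdot\mu+s$. Hence for some $W$, the exceptional pairs contribute less than $\eta\dim R_W$ to $\dim R_W$. This $W$ is at most $2(D+1+H)\sigma$, since otherwise every pair would be exceptional.

Let $R'$ consist of the elements of $R_W$ in which every monomial $\xi^\nu$ has $(\nu,W-w\cdot\nu)$ exceptional. Counting leading monomials gives $\dim R'<\eta\dim R_W$. Now $R'$ contains $V_W$, and by \eqref{slack} it contains every product of cost at most $W$ that is not typical. Thus $\dim V_W<\eta\dim R_W$ and $\dim U_W>(1-\eta)\dim R_W$.
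\end{pf}

\section{An Interpolation Algorithm}

We keep the notation of Section 3 and fix an integer $c\ge1$. A \emph{local condition} at an evaluation point $\ga$ consists of elements $z_1,\dots,z_D$ of $A[\xi]$ with expressions
\begin{equation}\label{local}
	\xi_i=z_i+\sum_ja_{ij}M_{ij},
\end{equation}
where $M_{ij}$ is a product of cost $w_i-s_{ij}$ with $s_{ij}\ge1$, and $a_{ij}\in K$ satisfies $\ord_\ga a_{ij}\ge-cs_{ij}$. Suppose that at most $\ell$ local conditions are given at each $\ga$. A point $\varphi=(\tau,\zeta)\in K^{h+D}$ is \emph{admissible} if there is a nonzero $\Theta\in\F[x]$ such that
\begin{enumerate}
\item[(A1)] each $\zeta_i$ is a polynomial of degree less than $k$;
\item[(A2)] $\Theta$ and all $\Theta\gamma(\varphi)$ with $\gamma\in\cB$ are polynomials of degree at most $cn$;
\item[(A3)] for at least $k+\eps n/2$ points $\ga$, we have $\ord_\ga\Theta\le c$, and some local condition at $\ga$ has $\ord_\ga z_i(\varphi)\ge1$ for all $i$.
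\end{enumerate}
We now take $\eta=\eps/(4\ell+6c+10)$.

\begin{prop}\label{interp}
Under the hypotheses of Proposition \ref{count}, there is $G=\sum c_MM$, where the $M$ are products of cost at most $2(D+1+H)\sigma$ and the $c_M\in\F[x]$ have degree at most $nm$, with the following properties. The image of $G$ in $(A/I)[\xi]$ is nonzero, and $G$ vanishes at every admissible point $(\tau,\zeta)$ such that all elements of $I$ vanish at $\tau$.
\end{prop}

\begin{pf}
Take $W$ from Proposition \ref{count}, and let $M$ run through typical products of cost at most $W$ that form a basis of $U_W$. Fix a local condition at $\ga$. In $M=\xi^\mu\gamma_1\cdots\gamma_u$, replace each of the $|\mu|$ factors $\xi_i$ by the right side of \eqref{local}, and expand. Each term has the form $az^\nu M'$ with $a\in K$ and $M'$ a product. If $s$ is the sum of the $s_{ij}$ used in the term, then
\[
	|\nu|\ge|\mu|-s,\qquad\ord_\ga a\ge-cs,\qquad w\cdot\nu+\mathrm{cost}(M')\le W-s.
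\]
Let $M^+$ be the sum of the terms in which both $s$ and the load of $M'$ are at most $\eta m$, and let $M^-=M-M^+$. Each $z_i$ is a combination of products of cost at most $w_i$. So by \eqref{slack}, the image of $M^-$ lies in $V_W$.

Let $\Gamma$ be the module generated by the images of the $M^-$ over the local ring of $\F[x]$ at $\ga$. It is free of rank at most $\dim V_W$. We require that
\begin{equation}\label{system}
	\sum_Mc_MM^-\in(x-\ga)^{\lfloor m\rfloor}\Gamma.
\end{equation}
Over all local conditions, this imposes at most $\ell nm\dim V_W\le2\eta\ell nm\dim U_W$ linear equations over $\F$. Hence there is a nonzero solution with $\deg c_M\le2\eta\ell nm$. The image of the resulting $G$ is nonzero by the choice of the $M$.

Let $\varphi$ be a point as in the statement. Evaluation at $\varphi$ is a well-defined $K$-linear map on $(A/I)[\xi]$. Take $\ga$ and a local condition as in (A3). Each $\gamma(\varphi)$ has order at least $-c$ at $\ga$, so
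\[
	\ord_\ga M^+(\varphi)\ge(1-(2c+3)\eta)m>0,\qquad\ord_\ga M(\varphi)\ge-c\eta m.
\]
It follows that $M^-(\varphi)$ has order at least $-c\eta m$, and so has the value of every element of $\Gamma$. As $\eta m\ge1$, we get from \eqref{system} that $\ord_\ga G(\varphi)\ge(1-(2c+3)\eta)m$.

By (A1) and (A2), $\Theta^{\lfloor\eta m\rfloor}G(\varphi)$ is a polynomial of degree at most
\[
	2\eta\ell nm+(1+\eta)mk+c\eta mn\le m\bigl(k+(2\ell+c+1)\eta n\bigr).
\]
By (A3), it has at least $m(k+\eps n/2-(2c+3)\eta n)$ zeros counted with multiplicity. Since $(2\ell+3c+4)\eta<\eps/2$, it is zero.
\end{pf}

The last two paragraphs of the proof apply to any solution of \eqref{system} with $\deg c_M\le2\eta\ell nm$, for any $W$ and any $\sigma\ge\sigma_0$. So a suitable scale can be found by trial. The polynomial $G$ gives no information at a point where all its coefficients vanish. We use the subspace $I$ to return to such points.

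\textbf{Algorithm I.} Given $\cB$ and the local conditions, this algorithm finds a set $\cG\subset A[\xi]$.
\begin{enumerate}
\item[I1.] Set $I\leftarrow0$ and $\cG\leftarrow\emptyset$.
\item[I2.] If $1\in I$, then output $\cG$ and stop.
\item[I3.] Try the powers of two $\sigma$ between $n^{1/(4r)}$ and $n^{1/(2r)}$, and all $W\le2(D+1+H)\sigma$, until \eqref{system} has a nonzero solution $G$ with $\deg c_M\le2\eta\ell nm$.
\item[I4.] Add $G$ to $\cG$. Replace $I$ by the span of $I$ and the coefficients of $G$ as a polynomial in $\xi$. Return to step I2.
\end{enumerate}

\begin{cor}\label{algI}
Let $C\ge1$ be an integer with $h\le C$. Suppose that each $\gamma\in\cB$ lies in $\F[x,t,\xi]$ and has degree at most $n^C\omega(\gamma)$ in $x$ and $t$. There is $H_0$, depending on $c$ and $C$ but not on $D$ or $w$, such that the following holds if $H\ge H_0$ and $n$ is large in terms of $c$, $C$ and $w$. Algorithm I outputs at most $(n^{C+1}+1)^C$ polynomials in $\F[x,t,\xi]$, of total degree $n^{O(1)}$ and of degree less than $p$ in $\xi$. For every admissible $(\tau,\zeta)$, some $G\in\cG$ satisfies $G(\tau,\zeta)=0$ and $G(\tau,\xi)\ne0$.
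\end{cor}

\begin{pf}
With $W=w\cdot\mu+s$, we have $g(\mu,s)\le(n^CW+1)^C$ for every $I$. The random variable $W$ is a sum of $D+1$ terms, each of which is at least $u$ with probability at most $e^{-u/\sigma}$. So for $\sigma\ge1$ the expectation of $(W+1)^C$ is $O(\sigma^C)$, with a constant depending on $C$ and $D$. Hence for large $n$,
\[
	1\le\Phi(\sigma)\le n^{C^2+C+1}\qquad(1\le\sigma\le n).
\]
Step I3 tries at least $(\log_2n)/(5r)$ consecutive powers of two. One of them must satisfy $\Phi(2\sigma)\le\Delta\Phi(\sigma)$ with $\Delta=2^{5r(C^2+C+1)}$. Choose $H_0$ so that $10\Delta e^{-\eta^2H_0/4}<\eta$. Then step I3 succeeds by Proposition \ref{interp}.

For large $n$, we have $W<n^{1/r}\le\min(p,n)$ in step I3. This gives the degree bounds, and shows that $I$ consists of polynomials of degree at most $n^{C+1}$ in $t$. Each round enlarges $I$, which bounds the number of rounds. Finally, all elements of $I$ vanish at $\tau$ at the start, but not at the end. The round in which this changes supplies the required $G$.
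\end{pf}

\section{The First Equation}

For $Q\in\F[x][Y_0,\dots,Y_d]$, write $Q_l=\partial Q/\partial Y_l$. The first paragraph of the next proof recovers the differential equation of \citet{bcpzz2026}. The rest establishes property \eqref{rigid}, on which the later interpolations depend.

We use two standard facts over an algebraically closed field. The first is the B\'ezout inequality \citep{heintz1983}. The sum of the degrees of the irreducible components of an algebraic set is multiplied by at most $b$ when the set is cut by an equation of degree $b$, and this sum is at most $b^N$ for a set defined by equations of degree at most $b$ in $N$ variables. The second is that the polynomials of degree at most $u$ induce, on an irreducible affine variety of dimension $j$ and degree $\delta$, a space of dimension at most $\delta\binom{u+j}{j}$ \citep{chardin1989}.

\begin{prop}\label{first}
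There are a constant $b$ and a set of at most $b$ polynomials $Q\in\F[x][Y_0,\dots,Y_d]$, with $d=d(Q)\le b$, of degree at most $b$ in $Y$ and at most $bn$ in $x$, such that each $f\in\cL$ satisfies the following for one of them. We have $Q(f)=0$ and $Q_d(f)\ne0$, and at least $k+\eps n/2$ evaluation points $\ga$ satisfy
\begin{equation}\label{rigid}
	\ord_\ga Q_0(f)\le b,\qquad\ord_\ga Q_l(f)>\ord_\ga Q_0(f)\quad(1\le l\le d).
\end{equation}
\end{prop}

\begin{pf}
Call a polynomial \emph{small} if the indices of its variables and its degree in $Y$ are $O(1)$, and its degree in $x$ is $O(n)$. Take $A=K$, $I=0$, $\cB=\emptyset$ and $c=1$, and use the variables $Y_0,\dots,Y_{D-1}$ as the $\xi_i$, with $Y_N$ of weight $N+1$. For each $y\in L_\ga$, the elements
\[
	z_N=\sum_{l=0}^N(\ga-x)^{l-N}Y_l-(\ga-x)^{-N}y
\]
form a local condition at $\ga$. By \eqref{taylor}, the derivatives of any $f\in\cL$ form an admissible point, with $\Theta=1$. Here $g=1$, so Proposition \ref{interp} applies with $\Delta=1$ and with constant $D$ and $\sigma$. It gives a nonzero small polynomial vanishing on $\cL$. By Proposition \ref{simple}, each $f\in\cL$ satisfies $Q(f)=0\ne Q_d(f)$ for one of boundedly many small $Q$.

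Fix such a $Q$, of degree at most $b_0$ in $Y$ and $b_0n$ in $x$, and put $v=\lceil8b_0/\eps\rceil$. Consider the $f\in\cL$ with $Q(f)=0\ne Q_d(f)$ for which fewer than $k+\eps n/2$ points satisfy \eqref{rigid} with $v$ in place of $b$. We will show that each is a zero of one of $d$ nonzero small polynomials in $Y_0,\dots,Y_{d-1}$. In particular there is no such $f$ if $d=0$. Applying Proposition \ref{simple} to these polynomials and repeating then proves the proposition, since $d$ drops each time.

Fix $\ga$, and write $\pi=x-\ga$. For $f\in\F[x]$ with $Q_l(f)$ not all zero, define
\[
	\beta=\min_l\bigl(\ord_\ga Q_l(f)-l\bigr),\qquad\chi(N)=\sum_{l=0}^dc_l\binom Nl,
\]
where $c_l$ is the coefficient of $\pi^{\beta+l}$ in $Q_l(f)$. Then $\chi$ is a nonzero polynomial of degree at most $d$, and
\begin{equation}\label{indicial}
	\sum_lQ_l(f)D_l(\pi^N)=\chi(N)\pi^{N+\beta}+\text{higher terms}.
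\end{equation}
Put $\kappa=v+d$. If $\beta\le v-d$ and $N>\kappa$, then truncating $f$ modulo $\pi^N$ changes neither $\beta$ nor $\chi$, because $N-d>v$. It changes $Q(f)$ by a multiple of $\pi^{N+\beta}$, by \eqref{indicial} and because $2(N-d)>N+\beta$.

Let $f$ be one of the polynomials under consideration. As $\deg Q_d(f)\le2b_0n$, at least $k+3\eps n/4$ points have $f(\ga)\in L_\ga$ and $\ord_\ga Q_d(f)\le v$. At these points $-d\le\beta\le v-d$. If $\chi(0)\ne0$, then $\ord_\ga Q_0(f)=\beta$ and \eqref{rigid} holds with the bound $v$. So $\chi(0)=0$ at $\eps n/4$ or more of them. This forces $d\ge1$, and there $\chi$ has at most $d-1$ roots among $1,\dots,p-1$. Let $\kappa+1=N_1<N_2<\dots<N_{d+1}<p$ be constants, to be chosen in turn below. For some $j\le d$, at least $\eps n/(4d)$ of these points have no root of $\chi$ in $[N_j,N_{j+1})$.

Fix $j$, $\ga$, $y\in L_\ga$, and $\beta\in[-d,v-d]$. Let $X$ be the set of polynomials $F=\sum_{N<N_{j+1}}a_N\pi^N$ with this value of $\beta$ such that
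\[
	a_0=y,\quad Q(F)\equiv0\ (\mathrm{mod}\ \pi^{N_{j+1}+\beta}),\quad\chi(0)=0,\quad\chi(N)\ne0\ \ (N_j\le N<N_{j+1}).
\]
At each of the points just found, the truncation of $f$ lies in one of these sets. Let $2\le u\le s\le N_{j+1}-d$. We claim that the coefficients of $1,\pi,\dots,\pi^{s-1}$ in $M(F)$, for all monomials $M$ of degree at most $u$ in $Y_0,\dots,Y_{d-1}$, span a space of functions on $X$ of dimension at most $c'(s\log s)^{d-1}$. Here $c'$ depends on $N_j$, but not on $u$, $s$ or $N_{j+1}$.

Call $a_0,\dots,a_{N_j-1}$ the initial coefficients, and let $F_0=\sum_{N<N_j}a_N\pi^N$. They satisfy the equations $a_0=y$ and $Q(F_0)\equiv0$ modulo $\pi^{N_j+\beta}$, which have degree at most $b_0$. View a nonzero vector in the kernel of the Jacobian of these equations at $F_0$ as a polynomial in $\pi$. Its order $N$ satisfies $1\le N<N_j$, and $\chi(N)=0$ by \eqref{indicial}. So the kernel has dimension at most $d-1$. Hence the initial coefficients of the members of $X$ lie on components of dimension at most $d-1$, whose degrees add up to at most $b_0^{N_j}$.

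For $N_j\le N<N_{j+1}$, expand $Q(F)$ around $F_0$ and take the coefficient of $\pi^{N+\beta}$. This expresses $\chi(N)a_N$ as a sum of terms $\psi\prod_\nu a_{i_\nu}$, where $\psi$ is a polynomial of degree at most $b_0$ in the initial coefficients, and
\[
	N_j\le i_\nu<N,\qquad\sum_\nu(i_\nu-\kappa)\le N-\kappa.
\]
For terms with one factor $a_{i_\nu}$ this follows from \eqref{indicial}. For terms with two or more it follows from $\sum(i_\nu-d)\le N+\beta$. Note that $\chi(N)$ too is a polynomial of degree at most $b_0$ in the initial coefficients.

Each function in the claim is a combination of monomials of degree at most $u$ in the $a_i$, in which the factors with $i\ge N_j$ satisfy $\sum(i-\kappa)<s$. Eliminate these factors by the recursion, starting with the largest index. The sum never increases, so $a_N$ has exponent at most $s/(N-\kappa)$ when its turn comes. Multiply by $\prod_N\chi(N)^{\lfloor s/(N-\kappa)\rfloor}$, which vanishes nowhere on $X$. Every function then becomes a polynomial of degree at most $u+b_0s(1+\log s)$ in the initial coefficients. The claim follows from Chardin's bound.

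Now let $s=\lceil9d/\eps\rceil u$. We look for $G\in\F[x][Y_0,\dots,Y_{d-1}]$, of degree at most $u$ in $Y$ and $un$ in $x$, with $\ord_\ga G(F)\ge s$ for all $F\in X$ and all choices of $\ga,y,\beta$. There are at least $nu^{d+1}/d!$ unknowns, and by the claim at most $\ell n(v+1)c's(s\log s)^{d-1}$ independent linear equations. So a nonzero $G$ exists for a large enough constant $u\ge N_j$, and we set $N_{j+1}=s+d$. If $f$ was assigned the index $j$, then $G(f)$ has degree at most $2un$ and at least $s\eps n/(4d)>2un$ zeros. Hence $G(f)=0$.
\end{pf}

Fix one $Q$ from Proposition \ref{first}, and let $\cL_Q$ be the set of $f\in\cL$ that satisfy its conclusion for $Q$. We call $\ga$ \emph{rigid} for $f$ if \eqref{rigid} holds. Note that $Q_0(f)\ne0$ for $f\in\cL_Q$.

\begin{exmp}\normalfont
Let $Z$ be the product of $x-\ga$ over $k_0<k$ evaluation points, and consider $ZY_1-(D_1Z)Y_0$. Every product of $Z$ and a polynomial in $x^p$ is a solution, so over $\F_q$ there are at least $q^{(k-k_0)/p}$ solutions of degree less than $k$. The rigid points are the $k_0$ roots of $Z$. Thus a differential equation alone does not bound the list, and it matters that the number of rigid points exceeds $k$.
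\end{exmp}

The equation $Q$ does not determine $D_Nf$ from lower derivatives when $N\bmod p$ is less than $d$. At a rigid point, however, it gives a congruence. Let $\theta$ be a new variable, for which we substitute $1/Q_0(f)$.

\begin{prop}\label{congr}
Let $N\ge p$, and suppose that $u=N\bmod p$ is less than $d$. For each $\ga$ there is $\rho_{N,\ga}\in\F[x][\theta,Y_0,\dots,Y_{N-1}]$, of degree at most $(b+1)^2$ in $\theta$ and $Y$, with the following properties. The factors $Y_i$ of each of its monomials satisfy $\sum\lfloor i/p\rfloor\le\lfloor N/p\rfloor$. If $\ga$ is rigid for $f\in\cL_Q$, then
\[
	\ord_\ga\bigl(D_Nf+(\ga-x)^{-u}\rho_{N,\ga}(f)\bigr)\ge1.
\]
\end{prop}

\begin{pf}
Let $N'=N-u$. Proposition \ref{prolong} with $P=p$ and $a=0$ gives $D_{N'}Q=\sum_lQ_lY_{N'+l}+Q^*$, where the factors $Y_i$ of each monomial of $Q^*$ have $i<N'$ and $\sum\lfloor i/p\rfloor\le N'/p$. So the rational function
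\[
	F=D_{N'}f+\frac{Q^*(f)}{Q_0(f)}=-\sum_{l=1}^d\frac{Q_l(f)}{Q_0(f)}D_{N'+l}f
\]
vanishes at every rigid point. Define $D_l\theta=-\theta\sum_{i=1}^l(D_iQ_0)(D_{l-i}\theta)$ for $l\ge1$, in accordance with $\theta Q_0=1$. For $l<d$, we then have $D_lF=D_{N'+l}f+(D_l(\theta Q^*))(f)$. Applying \eqref{taylor} to $F$, we see that the last assertion holds for
\[
	\rho_{N,\ga}=\sum_{l<u}(\ga-x)^lY_{N'+l}+\sum_{l\le u}(\ga-x)^lD_l(\theta Q^*).
\]
The polynomial $D_l\theta$ has degree at most $1+l(b+1)$ in $\theta$ and $Y$, and involves only $Y_i$ with $i\le2d<p$. By Lucas's theorem, derivatives of order less than $p$ preserve $\lfloor i/p\rfloor$ for each factor $Y_i$. The other assertions follow.
\end{pf}

\section{Equations of Higher Order}

We now describe the data that the decoder maintains. A \emph{system} of modulus $P\le n$ and level $a<p$ consists of
\begin{itemize}
\item a finite set $\cE$ of polynomials over $\F[x]$ in the variables of level at most $a$;
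\item a set $\cT$ of such variables, containing $Y_0,\dots,Y_d$;
\item polynomials $B$ and $A_N$ in $\F[x][\cT]$ for $N<P(a+1)$, with $Q_0$ dividing $B$.
\end{itemize}
It has \emph{exponent} $C$, a positive integer, if $|\cT|\le C$, $|\cE|\le n^C$, and all these polynomials have total degree at most $n^C$. A \emph{solution} is an $f\in\cL_Q$ such that
\[
	G(f)=0\ \ (G\in\cE),\qquad B(f)\ne0,\qquad D_Nf=A_N(f)/B(f)\ \ (N<P(a+1)).
\]
Let $S$ be the matrix with entries $\partial G/\partial Y_{Pa+N}$, for $G\in\cE$ and $0\le N<P$. The \emph{corank} of a solution $f$ is the dimension of $\ker S(f)\subset K^P$. Its \emph{pivot set} $\cN$ is the set of positions that occur as the first nonzero coordinate of a vector in this kernel. The kernel projects isomorphically onto $K^\cN$.

The \emph{excess} of $Y_N$ is $\max(\lfloor N/P\rfloor-a,0)$. Given $\cN$, call $Y_N$ \emph{free} if it has positive excess and $N\bmod P$ belongs to $\cN$. We first express the derivatives of a solution in terms of $\cT$ and the free variables.

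\begin{prop}\label{model}
Let a system of exponent $C$, a set $\cN$, and $J\le\min(n,p-1-a)$ be given. Let $\xi$ be the list of free variables of excess at most $J$. There are $C'$, depending only on $C$, and at most $n^{C'}$ \emph{models} of the following kind. A model consists of a multiple $B'\in\F[x][\cT]$ of $B$, of degree less than $n^{C'}$, and polynomials $\Psi_N\in\F[x,t,\xi]$ for $N<P(a+J+1)$, where $t$ consists of $\cT$ and one variable standing for $1/B'$. They satisfy:
\begin{enumerate}
\item[(i)] $\Psi_N=Y_N$ if $Y_N$ is free;
\item[(ii)] if $Y_N$ has excess $j$, then the free factors of each monomial of $\Psi_N$ have indices at most $N$ and total excess at most $j$, and $\Psi_N$ has degree at most $\max(2j-1,1)n^{C'}$ in $x$ and $t$;
\item[(iii)] for every solution $f$ with pivot set $\cN$, some model has $B'(f)\ne0$ and $D_Nf=\Psi_N(f)$ for all these $N$.
\end{enumerate}
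\end{prop}

\begin{pf}
Put $\Psi_N=A_N/B$ for excess zero, and make this substitution in $S$. Let $S''$ consist of the columns in $\cN$, and $S'$ of the others. If $f$ has pivot set $\cN$, then $S'(f)$ has independent columns. We invert it on the left by a device in the manner of \citet{mulmuley1987}. Let $\Omega$ be diagonal with entries $\lambda,\lambda^2,\dots,\lambda^{|\cE|}$. By the Cauchy-Binet formula, $\det(S'^{\mathsf T}\Omega S')(f)$ is a nonzero polynomial in $\lambda$, because the greedily chosen basis of rows is the only basis with least sum of indices. Its degree is at most $P|\cE|$, so it is nonzero at $\lambda=x^i$ for some $0\le i\le P|\cE|$.

We make one model for each $i$ for which the determinant is a nonzero rational function of $\cT$. Write it as a polynomial divided by $B^{2Pn^C}$, and let $B'$ be $B$ times that polynomial. Then $1/B$ and the entries of $\Pi=(S'^{\mathsf T}\Omega S')^{-1}S'^{\mathsf T}\Omega$ are polynomials in $x$ and $t$ of degree $n^{O(1)}$.

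Let $y_j''$ and $y_j'$ be the vectors of free and other variables of excess $j$. Since $a+j<p$, Proposition \ref{prolong} shows that a solution with $B'(f)\ne0$ satisfies
\begin{equation}\label{recursion}
	y_j'=-\Pi S''y_j''-\binom{a+j}{j}^{-1}\Pi\,(G_j^*)_{G\in\cE}.
\end{equation}
Suppose that $f$ has pivot set $\cN$. The kernel vector that projects to the unit vector at $N''\in\cN$ has its first nonzero coordinate at $N''$. So the entries of $(\Pi S'')(f)$ in positions $(N',N'')$ with $N'<N''$ vanish. We delete these entries from \eqref{recursion}, and use the result to define the $\Psi_N$ by induction on $j$. Then (i), (iii), and the assertion of (ii) on free factors hold.

Choose $C'$ so that $n^{C'}$ bounds the degree contributed to any term of \eqref{recursion} by $x$, the matrices, and the variables of excess zero. This does not involve $J$. The other factors of a monomial of $G_j^*$ have excesses $j_\nu<j$ with $\sum j_\nu\le j$. Hence $1+\sum(2j_\nu-1)\le2j-1$, and the degree bound follows by induction.
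\end{pf}

The next proposition is the main step.

\begin{prop}\label{lower}
Let a system of modulus $P\ge p$, exponent $C$ and level $a\le C$ be given, and let $1\le e\le C$. There are $n^{O(1)}$ systems of modulus $P$, with level and exponent $O(1)$, such that every solution of corank at most $e$ of the given system is a solution of corank at most $e-1$ of one of them. The constants depend on $C$.
\end{prop}

\begin{pf}
For each $N<P$ with $N\bmod p\ge d$, add $D_{Pa+N-d}Q$ to $\cE$, enlarging $C$ as needed. The last nonzero entry of its row in $S(f)$ is $\binom{N\bmod p}{d}Q_d(f)$, in position $N$. So every pivot $N$ now satisfies $N\bmod p<d$. The enlarged system takes care of its solutions of corank less than $e$. For the others, fix one of the at most $n^e$ possible pivot sets $\cN$ of size $e$. Fix also a model from Proposition \ref{model}, with a constant $J$ to be chosen below.

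We set up an instance of Algorithm I. The variables $\xi$ are the free variables of excess at most $J$, in increasing order. The family $\cB$ consists of the $\Psi_N$ with $Y_N$ not free, together with $\theta=(B'/Q_0)\cdot(1/B')$. Give cost $1$ to $\theta$ and to the $\Psi_N$ of excess zero. Put $\Lambda=(b+1)^2+1$ and $E=4e+2$. If $Y_N$ has excess $j\ge1$, and exactly $i$ elements of $\cN$ are at most $N\bmod P$, put
\[
	\omega_N=\begin{cases}\Lambda\bigl((2j-1)E+2i\bigr)&\text{if $Y_N$ is free,}\\
	\Lambda\bigl((2j-1)E+2i+1\bigr)&\text{otherwise.}\end{cases}
\]
This is the weight of $Y_N$ in the first case and the cost of $\Psi_N$ in the second. These numbers have two properties.
\begin{enumerate}
\item[(a)] If $N'<N$, both variables have positive excess, and at least one is free, then $\omega_{N'}\le\omega_N-\Lambda$.
\item[(b)] If $u\ge2$ factors have positive excesses with sum at most $j$, then their values of $\omega$ add up to at most $\Lambda(2j-1)E$, even after adding $1$ for each free factor.
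\end{enumerate}
Property (a) is immediate. In (b), the sum is at most $\Lambda((2j-u)E+u(2e+1))=\Lambda(2j-u/2)E$.

Condition \eqref{cost} follows from Proposition \ref{model}(ii), by (a) for monomials of degree one and by (b) for those of higher degree. At each $\ga$, we take the elements
\[
	z_N=Y_N+(\ga-x)^{-(N\bmod p)}\rho_{N,\ga}(\theta,\Psi_0,\dots,\Psi_{N-1})\qquad(Y_N\text{ in }\xi),
\]
with $\rho_{N,\ga}$ from Proposition \ref{congr}. Let $Y_N$ have excess $j$. In a monomial of $\rho_{N,\ga}$ the levels add up to at most $a+j$, so the excesses add up to at most $j$. By (a) and (b), the factors of positive excess have total cost at most $\omega_N-\Lambda$. The other factors have total cost at most $(b+1)^2<\Lambda$. So each monomial is a product of cost less than $\omega_N$, and the $z_N$ form a local condition with $c=3b$. By Propositions \ref{first} and \ref{congr}, each solution $f$ described by the model gives an admissible point, with $\Theta=Q_0(f)$.

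The number of variables $t$ and the constant $C'$ of Proposition \ref{model} do not depend on $J$. Hence neither does the constant $H_0$ of Corollary \ref{algI}. On the other hand,
\[
	H\ge\sum_{j=1}^J\frac1{2j\Lambda E}.
\]
We choose $J$ so that this is at least $H_0$. Corollary \ref{algI} and Proposition \ref{simple} now give $n^{O(1)}$ polynomials, which we multiply by powers of $B'$ to remove the variable $1/B'$. Each solution $f$ described by the model satisfies $G'(f)=0$ and $(\partial G'/\partial Y_N)(f)\ne0$ for one of the resulting polynomials $G'$. Here $Y_N$ is free, and $G'$ involves only $\cT$ and the free variables up to $Y_N$.

For each $G'$, we form a system of level $a+j$, where $j$ is the excess of $Y_N$. Its equations are $G'$ and the $D_{Pj}G$ for $G\in\cE$. We add the free variables of excess at most $j$ to $\cT$. The new $B$ and $A_N$ are obtained by writing the $\Psi_N$ over a common power of $B'$. By Proposition \ref{prolong}, the rows of the new matrix at $f$ are nonzero multiples of the old rows, together with a nonzero row supported on $\cN$. The old kernel projects onto $K^\cN$, so the new corank is $e-1$.
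\end{pf}

\section{A Decoding Algorithm}

\textbf{Algorithm D.} Given the sets $L_\ga$, this algorithm finds $\cL$. Whenever a step produces several polynomials, systems or models, the algorithm continues separately with each.
\begin{enumerate}
\item[D1.] Compute the polynomials $Q$ of Proposition \ref{first}. Form the system with $P=1$, $a=d$, $\cE=\set{Q}$, $\cT=\set{Y_0,\dots,Y_d}$, $B=Q_0$ and $A_N=Q_0Y_N$. Set $\cE_0\leftarrow\emptyset$ and $e_0\leftarrow1$.
\item[D2.] Compute the models of Proposition \ref{model} for $\cN=\emptyset$ and $J=\min(n,p-1-a)$. If $Pp\ge k$, then go to step D5.
\item[D3.] Form the system of modulus $Pp$ and level $0$ with equations
\[
	D_{Pj}G\quad(G\in\cE_0,\ 0\le j<a),\qquad D_{Pj}G\quad(G\in\cE,\ 0\le j<p-a).
\]
Keep $\cT$, and obtain $B$ and $A_N$ by writing the $\Psi_N$ over a common power of $B'$. Set $e_0\leftarrow ae_0$ and then pass to the new system. Let $\cE_0$ be its set of equations.
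\item[D4.] For $e=e_0,e_0-1,\dots,1$, replace the system by those of Proposition \ref{lower}. Return to step D2.
\item[D5.] Output the members of $\cL$ that have the form $F(\tau;X)$, where $\tau$ has coordinates in $K$ and
\[
	F(t;X)=\sum_{N<k}\Psi_N(t)(X-x)^N.
\]
\end{enumerate}

\begin{prop}\label{correct}
Algorithm D has $n^{O(1)}$ branches, and every $f\in\cL$ is output on one of them. Each branch outputs $n^{O(1)}$ polynomials.
\end{prop}

\begin{pf}
Since $p^r\ge n\ge k$, step D3 is executed fewer than $r$ times on a branch. When it is executed, we have $Pp<n$, so $J=p-1-a$ and the new system has $n^{O(1)}$ equations. By induction, $e_0$ and all levels and exponents stay bounded by constants. So a branch has boundedly many steps, each with $n^{O(1)}$ outcomes.

Let $f\in\cL_Q$. We claim that on some branch, $f$ is a solution of corank zero whenever step D2 begins. This holds at first because $Q_d(f)\ne0$. Suppose that it holds before step D3, and take a model describing $f$. Group the rows and columns of the new matrix $S(f)$ by their level for the old modulus. The matrix is block triangular. By Proposition \ref{prolong}, its first $a$ diagonal blocks have kernels of dimension at most the old value of $e_0$, and the others have zero kernel. So the corank is at most the new value of $e_0$, and step D4 reduces it to zero on some branch. This proves the claim. In step D5, Taylor's formula gives $f(X)=F(\tau;X)$, where $\tau$ is the value of $t$ at $f$.

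It remains to count the output. Let $F$ have degree at most $\delta=n^{O(1)}$ in the $h=O(1)$ variables $t$. We build a tree of irreducible varieties, whose root is affine $h$-space over the algebraic closure of $K$. A variety $Z$ is a leaf if the map $t\mapsto F(t;X)$ is constant on it. Otherwise its children are the components of $Z\cap\set{F(t;\ga)=y}$, for all $\ga$ such that $F(t;\ga)$ is not constant on $Z$ and all $y\in L_\ga$. Distinct polynomials of degree less than $k$ agree at fewer than $k$ points, so fewer than $k$ points $\ga$ are omitted. Hence every $\tau$ with $F(\tau;X)\in\cL$ lies on a variety of the tree on which the map is constant. The depth is at most $h$, and by the B\'ezout inequality the tree has at most $(h+1)(\ell n\delta)^h$ nodes.
\end{pf}

This proves the first assertion of Theorem \ref{main}.

\section{Complexity of the Decoding Algorithm}

Let $\F=\F_q$, so that $n\le q$. We check that each step takes time $q^{O(1)}$. Arithmetic with polynomials of degree $n^{O(1)}$ in boundedly many variables takes polynomial time. So does linear algebra over $K$ with matrices whose size and degrees are $n^{O(1)}$.

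The equations of a system may involve many variables, so we do not expand them. Each is a scalar multiple of some $D_jG$, where $G$ has boundedly many variables and $j=n^{O(1)}$, and we store it in this form. To substitute polynomials for its variables, we evaluate $G$ at the power series \eqref{shift} modulo $T^{j+1}$. Partial derivatives are obtained in the same way with one more variable, and the polynomials $G_j^*$ by substituting zero for the variables of top level. In view of the degree bound in Proposition \ref{model}, the models are computed in polynomial time.

Consider Algorithm I. The products of cost at most $W$ have degree $n^{O(1)}$ in boundedly many variables, and $|\cB|=n^{O(1)}$. For each value of the cost, length and load, we find a basis of their span by multiplying the bases already found by one more factor and discarding dependent products. Reducing modulo $I$ gives a basis of $U_W$. The expressions \eqref{local} that we use have $n^{O(1)}$ terms. So $M^+$ is found by multiplying out with two extra variables that record $s$ and the load. Gaussian elimination with pivots of least order at $\ga$ gives a basis of $\Gamma$, and turns \eqref{system} into a linear system over $\F$ of polynomial size. Degrees do not accumulate from round to round, because $I$ is spanned by coefficients of the polynomials $G$, whose degrees are bounded in Corollary \ref{algI}.

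In step D1, the first polynomial is found in the same way. The later linear systems are written down by enumerating the sets $X$ in the proof of Proposition \ref{first}, whose members have boundedly many coefficients.

In step D5, the coordinates of the point $\tau$ belonging to $f$ are derivatives of $f$ and the inverse of the nonzero polynomial $B'(f)$, which has degree $n^{O(1)}$. Take an extension $\F'$ of $\F$ with more elements than this degree bound and with $|\F'|=q^{O(1)}$. Then $\tau$ has no pole at some $x_0\in\F'$. So $f$ is found by substituting all elements of $\F'^{\,h+1}$ for $(x,t)$ in $F(t;X)$, and testing each result for membership in $\cL$. This completes the proof of Theorem \ref{main}.

\section{A Special Case}

Consider full-length codes, for which $\F=\F_q$ and $n=q=p^r$. Here the hypothesis of Theorem \ref{main} is exactly what list recovery requires. The examples showing this are polynomials with values in a subfield, as in \citet{guruswami2006}.

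\begin{cor}
For a family of finite fields, the following are equivalent.
\begin{enumerate}
\item[(i)] For all $\eps$ and $\ell$ there is $C$ such that $|\cL|\le n^C$ for all full-length Reed-Solomon codes over these fields and all sets $L_\ga$.
\item[(ii)] The degrees of the fields over their prime fields are bounded.
\end{enumerate}
When these hold, list recovery up to capacity takes deterministic time polynomial in $n$.
\end{cor}

\begin{pf}
Theorem \ref{main} shows that (ii) implies (i) and the last assertion. For the converse, take $\eps=1/8$, $L_\ga=\set{0,1,-1}$, and $r\ge3$.

Suppose that $p$ is odd. Consider the polynomials $M=\sum_Sc_S\prod_{i\in S}x^{p^i}$, where $S$ runs through the subsets of $\set{0,\dots,r-1}$ and $c_{S+1}=c_S^p$, the shift being taken modulo $r$. There are $p^{2^r}$ of them, and they map $\F_q$ into $\F_p$. So $M^{(p-1)/2}$ has degree at most $(q-1)/2$ and takes values in $\set{0,1,-1}$. At most $(p-1)/2$ polynomials $M$ give the same power. Hence $|\cL|\ge n^{(2^r-1)/r}$ for $k=(q+1)/2$.

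Suppose that $p=2$. The $2^{r(r+1)/2}$ quadratic forms $\F_q\to\F_2$ are given by polynomials whose exponents are less than $q$ and have at most two nonzero binary digits. These have degree at most $3q/4$. Hence $|\cL|\ge n^{(r+1)/2}$ for $k=3q/4+1$. In both cases the exponent tends to infinity with $r$.
\end{pf}

\section{Conclusion}

We showed that the requirement $p>k$ for list decoding of Reed-Solomon codes up to capacity can be relaxed to $p\ge n^\delta$. In particular, over extension fields of bounded degree the lists have polynomial size at every fixed distance from capacity, as they do over prime fields.

The algorithm is not practical. Each use of Proposition \ref{lower} increases the number of parameters exponentially, so the constant in Theorem \ref{main} is at least of tower type as proved here. Section 9 shows that for list recovery the exponent must grow exponentially in $r$, and \citet{agg2026} show that it must grow as $\eps$ tends to zero even over prime fields. Its true order is unknown.

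Our proof that the condition on the characteristic is necessary uses $\ell>1$. It does not decide whether ordinary list decoding at a fixed distance from capacity has polynomial lists when $p$ and $r$ both tend to infinity.

\begin{thebibliography}{99}

\bibitem[Alrabiah et~al.(2026)]{agg2026}
Alrabiah, O., Goyal, R., Guruswami, V., 2026. Combinatorial limitations of list-decoding Reed-Solomon codes. arXiv:2611.07607.

\bibitem[Brakensiek et~al.(2026)]{bcpzz2026}
Brakensiek, J., Chen, Y., Putterman, A., Zhang, Z., Zheng, K.~Z., 2026. Algorithmic list decoding of Reed-Solomon codes up to capacity. arXiv:2609.08005.

\bibitem[Chardin(1989)]{chardin1989}
Chardin, M., 1989. Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. Bull. Soc. Math. France 117, 305--318.

\bibitem[Demailly(2011)]{demailly2011}
Demailly, J.-P., 2011. Holomorphic Morse inequalities and the Green-Griffiths-Lang conjecture. Pure Appl. Math. Q. 7, 1165--1207.

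\bibitem[Green and Griffiths(1980)]{green1980}
Green, M., Griffiths, P., 1980. Two applications of algebraic geometry to entire holomorphic mappings. In: The Chern Symposium 1979. Springer, pp. 41--74.

\bibitem[Gromov(1981)]{gromov1981}
Gromov, M., 1981. Groups of polynomial growth and expanding maps. Publ. Math. IH\'ES 53, 53--78.

\bibitem[Guruswami and Rudra(2006)]{guruswami2006}
Guruswami, V., Rudra, A., 2006. Limits to list decoding Reed-Solomon codes. IEEE Trans. Inform. Theory 52, 3642--3649.

\bibitem[Guruswami and Sudan(1999)]{guruswami1999}
Guruswami, V., Sudan, M., 1999. Improved decoding of Reed-Solomon and algebraic-geometry codes. IEEE Trans. Inform. Theory 45, 1757--1767.

\bibitem[Harsha et~al.(2026)]{hks2026}
Harsha, P., Kumar, M., Saptharishi, R., 2026. Reed-Solomon codes at capacity: algorithmic list-decoding and proximity gaps. arXiv:2610.08610.

\bibitem[Heintz(1983)]{heintz1983}
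Heintz, J., 1983. Definability and fast quantifier elimination in algebraically closed fields. Theoret. Comput. Sci. 24, 239--277.

\bibitem[Jeronimo(2026)]{jeronimo2026}
Jeronimo, F.~G., 2026. Algorithmic list decoding at capacity and optimal proximity gaps for Reed-Solomon codes. arXiv:2609.05870.

\bibitem[Kopparty(2015)]{kopparty2015}
Kopparty, S., 2015. List-decoding multiplicity codes. Theory Comput. 11, 149--182.

\bibitem[Lee and O'Sullivan(2008)]{lee2008}
Lee, K., O'Sullivan, M.~E., 2008. List decoding of Reed-Solomon codes from a Gr\"obner basis perspective. J. Symbolic Comput. 43, 645--658.

\bibitem[Mulmuley(1987)]{mulmuley1987}
Mulmuley, K., 1987. A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. Combinatorica 7, 101--104.

\bibitem[Sudan(1997)]{sudan1997}
Sudan, M., 1997. Decoding of Reed Solomon codes beyond the error-correction bound. J. Complexity 13, 180--193.

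\bibitem[Zhu(2026)]{zhu2026}
Zhu, M., 2026. Superpolynomial lists for Reed-Solomon codes over binary extension fields. arXiv:2610.15815.

\end{thebibliography}

\end{document}
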